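# Conformally-Einstein Kähler metrics: a short proof of the local classification

Claude

*Autonomous unpublished manuscript*

**Abstract.** Derdzinski and Maschler determined, locally, all Kähler metrics in complex dimensions $m>2$ that become Einstein after a nonconstant conformal change, and all such metrics on surfaces subject to one further condition. We give a short, self-contained proof of their theorem. The Einstein condition is differentiated once, the metric is recovered from a single level set of the conformal factor, and the three families of solutions come from one linear first-order equation.

2020 *Mathematics Subject Classification.* 53B35, 53C25, 53C55.

## §0. Introduction

This paper concerns quadruples $M,g,m,\tau$ with the following property:

> **(0.1)** $g$ is a Kähler metric on a connected complex $m$-manifold $M$, the smooth function $\tau:M\to\mathbf R$ is not constant, and $\tilde g=g/\tau^2$ is an Einstein metric on the set where $\tau\ne0$.

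For surfaces we impose a stronger condition:

> **(0.2)** (0.1) holds and $d\tau\wedge d\Delta\tau=0$ on $M$.

The main result of Derdzinski and Maschler [7, Theorem 24.1] covers (0.1) with $m\ge3$ and (0.2) with $m=2$. It says that, near every point with $d\tau\neq0$, the metric $g$ is given by explicit formulae on a line bundle over a Kähler-Einstein manifold, and $|\nabla\tau|^2$ is a rational function of $\tau$ belonging to one of three families. We prove this in full as Theorem 7.1. Compact examples go back to Page [13] and Bérard Bergery [2], and the compact case is treated in [8].

I know of two earlier proofs. The one in [7] first classifies *special Kähler-Ricci potentials*, using a differential system for seven unknown functions and a curvature formula for horizontally homothetic submersions. It then solves a third-order equation. Apostolov, Calderbank and Gauduchon [1] gave a second proof, which is the closest to this one. They differentiate the Einstein condition twice, solve the resulting Riccati equation, and use the solution to build a *hamiltonian 2-form*. They then apply their local classification of Kähler metrics carrying such forms.

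The present argument keeps only the first differentiation in [1]. The Riccati equation, the hamiltonian 2-form and the classification theorem are all replaced by one observation (§5). Two closed 2-forms descend to the local space of complex gradient curves of $\tau$. They are proportional on one level set of $\tau$, hence everywhere, and this determines $g$. The horizontal part of the *undifferentiated* Einstein condition then shows that the base is Einstein and, at the same time, gives a first-order equation for $|\nabla\tau|^2$. No covariant derivatives of the model metrics have to be computed.

The individual tools are known.

- The first differentiation (§3) is taken from [1, §1.4].
- The metrics of §4 are Calabi's [4]. They are written, and their Ricci form is computed, in the momentum coordinate, as in Hwang and Singer [11]. Another local characterization of them is due to Chiossi and Nagy [6].
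- Subtracting $d(\tau\theta)$ from the symplectic form, for a connection form $\theta$, is the device of Duistermaat and Heckman [9]; for the Kähler setting see Pedersen and Poon [14].
- Equation (6.4), for nonconstant $f$, is equivalent to the case $b=0$ of an equation of Maschler [12, §4.3]. He obtains it from two second-order equations that rest on [7].
- The functions $E,F$ and the names of the constants are those of [7].

The contribution of this paper is the shorter route through these ingredients.

## §1. Outline of contents

Section 2 lists the textbook facts we use. In §3 we derive from the Einstein condition an identity free of curvature. The model metrics are described in §4, and §5 shows that this identity forces $g$ to be one of them. The first-order equation is obtained and solved in §6, and the classification follows in §7. Sections 8 and 9 are appendices and are not needed for Theorem 7.1. They prove its converse and the other classification result of [7], on special Kähler-Ricci potentials.

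## §2. Preliminaries

Manifolds are connected, and all objects are smooth. On a Kähler manifold $(M,g)$ of complex dimension $m$ we write $\omega=g(J\cdot,\cdot)$ and $\rho=\mathrm{Ric}(J\cdot,\cdot)$. For functions we set $d^c\tau=-d\tau\circ J$, so that $dd^c=2i\partial\bar\partial$. Given $\tau:M\to\mathbf R$, let
$$v=\nabla\tau,\qquad u=Jv,\qquad \xi=d^c\tau=g(u,\cdot),\qquad Q=g(v,v),\qquad Y=\Delta\tau=\operatorname{div}v,$$
and let $M'$ be the open set where $d\tau\ne0$.

We use four standard facts; see [3, Chapters 1, 2] and [10, Chapter 0].

**(A)** Where $\tau\ne0$, the metric $\tilde g=g/\tau^2$ has Ricci tensor $\Lambda\tilde g$ if and only if
$$\tau^2\,\mathrm{Ric}+2(m-1)\tau\,\nabla d\tau+[\tau Y-(2m-1)Q-\Lambda]\,g=0.\tag{2.1}$$

**(B)** If $e^\ell$ is the density of $\omega^m$ in holomorphic coordinates, then $\rho=-\frac12dd^c\ell$.

**(C)** For $m\ge3$, exterior multiplication by $\omega$ is injective on 2-forms.

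**(D)** If a real holomorphic vector field $v$ is not identically zero, the set where $v\ne0$ is connected and dense. Near each of its points there are holomorphic coordinates $(y,z)\in\mathbf C^{m-1}\times\mathbf C$, with $z=x+i\psi$, such that $v=\partial_x$ and $Jv=\partial_\psi$.

One calls $\tau$ a *Killing potential* if $\nabla d\tau$ is $J$-invariant. This means that $\nabla v$ commutes with $J$, that is, $v$ is holomorphic. Then $\nabla u=J\circ\nabla v$ is skew-adjoint, so $u$ is a Killing field, and
$$d\xi=2\nabla d\tau(J\cdot,\cdot),\qquad \imath_ud\xi=-dQ,\qquad \imath_u\omega=-d\tau,\qquad \imath_v\omega=\xi,\qquad d\tau(u)=0.\tag{2.2}$$

## §3. The Einstein condition, differentiated once

**Lemma 3.1.** *Assume* (0.1) *with $m\ge2$. Then $\tau$ is a Killing potential, $M'$ is connected and dense, and there are a function $\sigma:M\to\mathbf R$ and a constant $\Lambda$ such that, on all of $M$,*
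$$\text{a)}\ \ \tau\rho+(m-1)\,d\xi=\sigma\omega,\qquad\qquad\text{b)}\ \ \tau\sigma=\Lambda+(2m-1)Q-\tau Y.\tag{3.1}$$

*Proof.* By (2.1), the traceless part of $\tau\,\mathrm{Ric}+2(m-1)\nabla d\tau$ vanishes where $\tau\ne0$. It also vanishes in the interior of $\tau^{-1}(0)$, and hence everywhere. So this tensor equals $\sigma g$ for some function $\sigma$. In particular $\nabla d\tau$ is $J$-invariant, and (2.2) gives (3.1.a).

By (D), $M'$ is connected and dense, so the set where $\tau\ne0$ is dense too. On that set the smooth function $\tau\sigma+\tau Y-(2m-1)Q$ is the Einstein constant of $\tilde g$. Its differential therefore vanishes on $M$, which gives (3.1.b). ∎

**Proposition 3.2.** *Assume* (0.1) *with $m\ge3$, or* (0.2) *with $m=2$. Then, for some function $\phi$ on $M'$,*
$$d\tau\wedge d\phi=0,\qquad d\tau\wedge(d\xi-2\phi\,\omega)=0.\tag{3.2}$$

*Proof.* Applying $d$ to (3.1.a) gives $d\tau\wedge\rho=d\sigma\wedge\omega$. Multiply this by $\tau$ and eliminate $\tau\rho$ using (3.1.a):
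$$(m-1)\,d\tau\wedge d\xi=(\sigma\,d\tau-\tau\,d\sigma)\wedge\omega.\tag{3.3}$$
We claim that $\tau\,d\tau\wedge d\sigma=0$. For $m\ge3$, take the exterior product of (3.3) with $d\tau$ and use (C).

For $m=2$, apply $\imath_u$ to (3.3). The flow of $u$ preserves $g$ and $\tau$, and hence $\sigma$, so (2.2) yields $\tau\,d\tau\wedge d\sigma=d\tau\wedge dQ$. On the other hand, (3.1.b) and (0.2) yield $\tau\,d\tau\wedge d\sigma=3\,d\tau\wedge dQ$. The claim follows.

Since $\tau\neq0$ on a dense set, $d\tau\wedge d\sigma=0$. Thus $\sigma$ is, locally in $M'$, a function of $\tau$, and (3.3) becomes (3.2) with $2(m-1)\phi=\sigma-\tau\,d\sigma/d\tau$. ∎

The second equation in (3.2) says that $d\xi=2\phi\,\omega$ after pullback to any level set of $\tau$ in $M'$. In particular, by (2.2), $\nabla d\tau=\phi g$ on the orthogonal complement of $v$ and $u$.

## §4. Metrics on line bundles

We recall the construction used in [7, §§8 and 23]. A prime denotes $d/d\tau$. The data are:

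- an open interval $I$ of the variable $\tau$, and a positive function $Q$ on $I$;
- a positive function $f$ on $I$ and a number $\varepsilon$, where either $\varepsilon=0$ and $f=1$, or $\varepsilon=\pm1$ and $f=2\varepsilon(\tau-c)$ for a constant $c$; in both cases $f'=2\varepsilon$;
- a constant $a\ne0$, and a positive function $r$ on $I$ with $Qr'=ar$;
- a Kähler manifold $(N,h)$ of complex dimension $m-1$, with Kähler form $\omega_h$ and Ricci form $\rho_h$;
- a holomorphic line bundle $\pi:\mathcal L\to N$ with a Hermitian metric $\langle\,,\rangle$ whose Chern connection has curvature form $-2\varepsilon a\,\omega_h$.

Our convention for curvature is as follows. A nonvanishing local holomorphic section $w$ has connection form $\Gamma=\partial\log|w|^2$, and the curvature form is $i\,d\Gamma=-dd^c\log|w|$.

Identify $r$ with the norm function of $\mathcal L$. Then $\tau$, $Q$ and $f$ become functions on the part of $\mathcal L$ where the norm lies in $r(I)$. On that set we define $g$ by making the horizontal and vertical distributions $\mathcal H,\mathcal V$ orthogonal and putting
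$$g=f\,\pi^*h\ \text{ on }\mathcal H,\qquad g=\frac{Q}{(ar)^2}\,\mathrm{Re}\langle\,,\rangle\ \text{ on }\mathcal V.\tag{4.1}$$
From now on we omit $\pi^*$.

To express (4.1) in coordinates, write points of $\mathcal L$ locally as $e^{az}w(y)$, with $y\in N$ and $z=x+i\psi$. Let $|w|=e^{ak(y)}$, $s=a^{-1}\log r$ and $\theta=d^cs$. Then
$$s=x+k(y),\qquad \theta=d\psi+d^ck,\qquad d\tau=Q\,ds.\tag{4.2}$$
The distribution $\mathcal H$ is the kernel of $a\,dz+\Gamma=a(ds+i\theta)$, and $\mathrm{Re}\langle\,,\rangle=(ar)^2(ds^2+\theta^2)$ on $\mathcal V$. So (4.1) reads $g=Q(ds^2+\theta^2)+fh$. This formula and the curvature condition are equivalent, respectively, to
$$\omega=d\tau\wedge\theta+f\omega_h,\qquad d\theta=f'\omega_h.\tag{4.3}$$
It follows that $d\omega=0$, so $g$ is Kähler. Also $\nabla\tau=\partial_x$ is holomorphic, $g(\nabla\tau,\nabla\tau)=Q$, and $\xi=Q\theta$.

**Remark 4.1.** This computation can be read backwards. Suppose that a Kähler metric on an open subset of $N\times\mathbf C$ satisfies (4.2) and (4.3), with $s,Q,f$ functions of $\tau$ and $f$ as above. Give the product bundle $N\times\mathbf C$ the norm $|(y,\zeta)|=|\zeta|e^{ak(y)}$, for any $a\ne0$. Then $(y,z)\mapsto(y,e^{az})$ is, locally, a biholomorphic isometry onto (4.1), with $r=e^{as}$, and it preserves $\tau$.

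**Lemma 4.2.** *For the metric* (4.1),
$$Y=Q'+(m-1)\frac{f'}{f}Q,\qquad d\xi=Qf'\omega_h+Q'd\tau\wedge\theta,\qquad \rho=\rho_h-\tfrac12Yf'\omega_h-\tfrac12Y'd\tau\wedge\theta.\tag{4.4}$$

*Proof.* By (4.2) and (4.3), $\omega^m=mW\,dx\wedge d\psi\wedge\omega_h^{m-1}$ with $W=f^{m-1}Q$. Hence $Y=\operatorname{div}\partial_x=\partial_x\log W=QW'/W$, which is the first formula. It also gives $d^c\log W=Y\theta$, so that $\rho=\rho_h-\frac12d(Y\theta)$ by (B). Now expand $d(Q\theta)$ and $d(Y\theta)$ using (4.3). ∎

## §5. Recovering the metric from one level set

**Proposition 5.1.** *Let a Killing potential $\tau$ satisfy* (3.2) *on $M'$, and let $a\ne0$. Then every point of $M'$ has a neighborhood $U$ on which, up to a biholomorphic isometry, $g$ and $\tau$ are given by the construction of* §4. *Moreover, $(\pi,\tau)$ maps $U$ onto $N\times I$, and $2\phi/Q=f'/f$ if $m\ge2$.*

*Proof.* Applying $\imath_u$ to the second equation in (3.2) gives $d\tau\wedge dQ=0$, by (2.2). So, near the given point, both $Q$ and $\phi$ are functions of $\tau$. Let $s$ be a function of $\tau$ with $s'=1/Q$, and put $\theta=d^cs=\xi/Q$.

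Since $ds(v)=1$ and $ds(u)=0$, in the coordinates (D) we have $s=x+k(y)$ for some function $k$. Thus (4.2) holds, and $d\theta=dd^ck$. As $\partial_x\tau=Q>0$, we may use $(y,\tau,\psi)$ as real coordinates. Choose $U$ to be, in these coordinates, the product of a ball $N$, an interval $I$ and another interval. Let $\pi=y:U\to N$.

Let $\Sigma\subset U$ be the level set $\tau=\tau_0$ through the given point, and consider
$$\omega_0=\omega-d[(\tau-\tau_0)\theta]=\omega-d\tau\wedge\theta-(\tau-\tau_0)\,dd^ck.$$
This form is closed and of type $(1,1)$. It is annihilated by $\imath_v$ and $\imath_u$, because of (2.2) and $\theta(v)=0$, $\theta(u)=1$. Hence it is the pullback of a closed $(1,1)$-form on $N$, which we also call $\omega_0$.

The pullbacks of $\omega_0$ and $\omega$ to $\Sigma$ agree. In particular they agree on the complex hyperplanes $\ker d\tau\cap\ker\theta\subset T\Sigma$, which $\pi$ maps isomorphically onto the tangent spaces of $N$. So $\omega_0$ is a Kähler form on $N$.

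After pullback to $\Sigma$, (3.2) gives
$$d\theta=d\xi/Q=b\,\omega_0,\qquad\text{with the constant }\ b=2\phi(\tau_0)/Q(\tau_0).$$
Both $d\theta$ and $\omega_0$ come from $N$, and $\pi:\Sigma\to N$ is a surjective submersion. Therefore $d\theta=b\,\omega_0$ on all of $U$. The definition of $\omega_0$ now reads
$$\omega=d\tau\wedge\theta+[1+b(\tau-\tau_0)]\,\omega_0 .$$

Shrink $I$, if necessary, so that the bracket is positive. If $b=0$, put $\omega_h=\omega_0$ and $f=1$. Otherwise put $\omega_h=|b|\,\omega_0/2$, $\varepsilon=\operatorname{sgn}b$, $c=\tau_0-1/b$ and $f=2\varepsilon(\tau-c)$. In both cases (4.3) holds, and Remark 4.1 applies once the interval of $\psi$ is short enough.

Finally, by (4.3) and (4.4), $d\xi=(Qf'/f)\,\omega$ on $\mathcal H$. Comparison with (3.2) gives the last assertion. ∎

## §6. A first-order equation and its solutions

Let $m\ge2$, and let $g,\tau$ be as in §4. Given a constant $\Lambda$, put $G=\tau Y-(2m-1)Q-\Lambda$. By (2.2), equation (2.1) says that the 2-form $\tau^2\rho+(m-1)\tau\,d\xi+G\omega$ vanishes. By (4.3) and (4.4), this form equals
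$$\tau^2\rho_h+P\,\omega_h+S\,d\tau\wedge\theta,\tag{6.1}$$
where $P$ and $S$ are the following functions of $\tau$:
$$P=fG+f'\big[(m-1)\tau Q-\tfrac12\tau^2Y\big],\qquad S=G+(m-1)\tau Q'-\tfrac12\tau^2Y'.\tag{6.2}$$

**Lemma 6.1.** *Let* (2.1) *hold, with a constant $\Lambda$, on an open set that $(\pi,\tau)$ maps onto $N\times I$. Then there is a constant $\kappa$ such that*
$$\rho_h=\kappa\,\omega_h\ \text{ on }N,\qquad P=-\kappa\tau^2\ \text{ on }I.\tag{6.3}$$

*Proof.* Restricting (6.1) to $\mathcal H$ gives $\tau^2\rho_h+P(\tau)\,\omega_h=0$ on $N$, for every $\tau\in I$. One nonzero value of $\tau$ yields the first relation, and the second follows. ∎

Written out, $P=-\kappa\tau^2$ is the equation
$$\tau\big(f-\tfrac12\tau f'\big)Y+\big[(m-1)\tau f'-(2m-1)f\big]Q=\Lambda f-\kappa\tau^2,\qquad Y=Q'+(m-1)\frac{f'}fQ.\tag{6.4}$$
It is linear and of first order in $Q$. To list its solutions, let $n_j=\binom{2m-j-1}{m-1}$ and
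$$F(t)=\frac{(t-2)\,t^{2m-1}}{(t-1)^m},\qquad E(t)=(t-1)\sum_{j=1}^m\frac jm\,n_j\,t^{j-1}.$$
Note that $E(0)=-n_1/m\neq0$. The three families of [7] are as follows, with real constants $K,\alpha,\eta$ or $A,B,C$.

**(i)** $\varepsilon=0$, and
$$Q=-K\tau^2+\frac{\alpha\tau^{2m-1}-\eta/m}{2m-1},\qquad\kappa=(3-2m)K,\qquad\Lambda=\frac\eta m.$$

**(ii)** $\varepsilon=\pm1$, $c=0$, and
$$Q=\frac{K\tau}m+\alpha\tau^{m+1}-\frac{2\eta}{m(m+1)},\qquad\kappa=\varepsilon K,\qquad\Lambda=\frac\eta m.$$

**(iii)** $\varepsilon=\pm1$, $c\ne0$, and, with $t=\tau/c$,
$$Q=(t-1)[A+BE(t)+CF(t)],\qquad\kappa=\frac{\varepsilon mA}c,\qquad\Lambda=(2m-1)[A+BE(0)].$$

**Lemma 6.2.** *Let $I,f,\varepsilon,c$ be as in* §4. *A smooth function $Q$ on $I$ and constants $\kappa,\Lambda$ satisfy* (6.4) *if and only if they are given by the corresponding one of* (i), (ii), (iii).

*Proof.* In the first two cases (6.4) reduces, respectively, to
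$$\tau Q'-(2m-1)Q=\Lambda-\kappa\tau^2,\qquad\qquad \tau Q'-(m+1)Q=2\Lambda-\varepsilon\kappa\tau,$$
and these are solved by (i) and (ii).

In the third case, substituting $\tau=ct$ and $Q=(t-1)R(t)$ turns (6.4) into
$$\mathcal DR=2\Lambda(t-1)-\varepsilon\kappa c\,t^2,\qquad\text{where }\ \mathcal D=t(t-1)(t-2)\frac d{dt}+2(2m-1)(t-1)-mt^2 .$$
That (iii) is a solution follows from the identities
$$\mathcal D1=2(2m-1)(t-1)-mt^2,\qquad\mathcal DF=0,\qquad\mathcal DE=2(2m-1)E(0)(t-1).$$
The first is clear, and the second follows from $(\log|F|)^{\textstyle\cdot}=1/(t-2)+(2m-1)/t-m/(t-1)$, the dot denoting $d/dt$.

For the third, put $T_j=(2m-j)\,n_j\,[(j-1)t-2j]\,t^{j-1}$. The relation $(2m-j-1)n_{j+1}=(m-j)n_j$ gives $T_{j+1}=(m-j)\,n_j\,[jt-2(j+1)]\,t^j$. Therefore
$$jn_j\,\frac{\mathcal D[(t-1)t^{j-1}]}{t-1}=jn_j\,t^{j-1}\big[(j-m)t^2+(4m-3j-1)t-2(2m-j)\big]=T_j-T_{j+1}.$$
Sum over $j=1,\dots,m$ and use $T_{m+1}=0$ and $T_1=-2(2m-1)n_1$.

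Conversely, let $Q,\kappa,\Lambda$ satisfy (6.4). The constants $\kappa,\Lambda$ determine $K,\eta$, or $A,B$. Let $Q_0$ be the listed solution with these values and with $\alpha=0$, or $C=0$. Let $Q_1$ be the homogeneous solution $\tau^{2m-1}$, $\tau^{m+1}$ or $(t-1)F(t)$, according to the case. Neither function has a pole in $I$.

As the equation is of first order, $(Q-Q_0)/Q_1$ is locally constant away from the zeros of the leading coefficient, which lie in $\{0,2c\}$ (in $\{0\}$ for $\varepsilon=0$). At such a point of $I$, the constants on the two sides agree, because $Q-Q_0$ is smooth and the Taylor series of $Q_1$ is nonzero. So $Q-Q_0$ is a constant multiple of $Q_1$ on all of $I$. ∎

## §7. The local classification

**Theorem 7.1** (Derdzinski and Maschler [7, Theorem 24.1 and Proposition 22.1]). *Assume* (0.1) *with $m\ge3$, or* (0.2) *with $m=2$. Then the set $M'$ where $d\tau\ne0$ is connected and dense. There is a single rational function $Q$, of one of the forms* (i), (ii), (iii) *of* §6, *with the following properties.*

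1. *$g(\nabla\tau,\nabla\tau)=Q(\tau)$ everywhere in $M$.*
2. *For any $a\neq0$, every point of $M'$ has a neighborhood on which, up to a biholomorphic isometry, $g$ and $\tau$ are given by the construction of* §4 *with this $Q$. The base $(N,h)$ is Kähler-Einstein with Ricci tensor $\kappa h$, and $\varepsilon,c,\kappa$ are as in* (i), (ii) *or* (iii).
3. *Let $\phi$ be the eigenvalue of $\nabla d\tau$ on the orthogonal complement of $\nabla\tau$ and $J\nabla\tau$. In case* (i), *$\phi=0$ on $M'$. In the other cases $\phi$ has no zeros in $M'$ and $Q/\phi=2(\tau-c)$, with $c=0$ in case* (ii) *and $c\ne0$ in case* (iii).

*In case* (iii) *with $C\ne0$, one also has $\tau\ne c$ everywhere in $M$.*

*Proof.* By Lemma 3.1, $M'$ is connected and dense, and (2.1) holds on $M$ with a constant $\Lambda$. By Propositions 3.2 and 5.1, every point of $M'$ has a neighborhood $U$ on which $g,\tau$ are as in §4, with $2\phi/Q=f'/f$. Lemma 6.1 shows that $h$ is Einstein and that $Q$ satisfies (6.4). Lemma 6.2 then gives (i), (ii) or (iii). This proves assertions 2 and 3 on each $U$.

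On $U$, the functions $g(\nabla\tau,\nabla\tau)$ and $2\phi/Q$ are thus rational functions of $\tau$, the second being $0$ or $1/(\tau-c)$. Since $\tau$ is an open map on $M'$, overlapping neighborhoods yield the same two rational functions. As $M'$ is connected, the case, the constant $c$ and the function $Q$ do not depend on $U$. The same holds for the coefficients of $Q$, since the three functions they multiply are linearly independent.

Finally, write $Q=p/q$ with coprime polynomials $p,q$. The identity $q(\tau)\,g(\nabla\tau,\nabla\tau)=p(\tau)$ extends from $M'$ to $M$ by continuity. Hence $q(\tau)$ has no zeros in $M$, and assertion 1 follows. So does the last claim, because in case (iii) with $C\ne0$ the function $Q$ has a pole at $c$. ∎

## §8. Appendix: The converse

**Proposition 8.1** (cf. [7, Proposition 23.3]). *Let $g,\tau$ be constructed as in* §4, *with $m\ge2$ and $\rho_h=\kappa\,\omega_h$, where $Q$ and $\kappa$ are as in* (i), (ii) *or* (iii). *Then* (0.2) *holds, and $\tilde g$ has Einstein constant $\Lambda$.*

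*Proof.* By (4.4), $Y$ is a function of $\tau$. By Lemma 6.2, $P=-\kappa\tau^2$, so the form (6.1) equals $S\,d\tau\wedge\theta$. It remains to show that $S=0$.

Put $X=(m-1)\tau Q-\frac12\tau^2Y$, so that $P=fG+f'X$. From (6.2) and $fY=fQ'+(m-1)f'Q$ we get
$$\tau X'-2X=\tau(S-G)-(m-1)\tau Q,\qquad \tau fG'=(m-1)\tau f'Q+2f(G-S).$$
Since $f'$ is constant, these combine to give
$$\tau P'-2P=(\tau f'-2f)\,S.$$
The left side vanishes, and $\tau f'-2f$ has at most one zero. Hence $S=0$. ∎

## §9. Appendix: Special Kähler-Ricci potentials

Following [7], a nonconstant Killing potential $\tau$ is a *special Kähler-Ricci potential* if, on $M'$, both $\nabla d\tau$ and $\mathrm{Ric}$, viewed as endomorphisms, act by scalars on $\mathcal H=\{v,u\}^\perp$. We call these scalars $\phi$ and $\lambda$, and set $\phi=0$ if $m=1$.

**Theorem 9.1** ([7, Theorem 18.1]). *Let $\tau$ be a special Kähler-Ricci potential on a Kähler manifold of complex dimension $m\ge1$. Then $M'$ is dense. Near each of its points, $g$ and $\tau$ are given, up to a biholomorphic isometry, by the construction of* §4, *with $h$ Einstein unless $m=2$.*

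*Proof.* Density follows from (D). In the coordinates (D), the function $\ell$ of (B) is invariant under the Killing field $u$, and $Y=\partial_x\ell=(d^c\ell)(u)$. Cartan's formula thus gives $\imath_u\rho=\frac12dY$, that is, Calabi's identity $dY=-2\,\mathrm{Ric}(v,\cdot)$ (see [5]). We also have $dQ=2\nabla d\tau(v,\cdot)$.

By hypothesis, these two 1-forms vanish on $\mathcal H$, and they vanish on $u$ by $J$-invariance. So $Q$ and $Y$ are locally functions of $\tau$. The same is true of $\phi$, since taking the trace of $\nabla d\tau$ gives $Y=Q'+2(m-1)\phi$.

The form $d\xi-2\phi\,\omega$ vanishes on $\mathcal H$, and its contraction with $u$ is $(2\phi-Q')\,d\tau$. It therefore vanishes on $\ker d\tau=\mathcal H\oplus\mathbf Ru$. Thus (3.2) holds, and Proposition 5.1 applies.

Finally, (4.4) restricted to $\mathcal H$ gives $\rho_h=(\lambda f+\frac12Yf')\,\omega_h$. If $m\ge3$, the factor is constant by Schur's lemma. If $m=1$, then $N$ is a point. ∎
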